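\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathrm p}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[SIR epidemic on an arbitrary network]
{Law of large numbers for the SIR epidemic on an arbitrary network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the susceptible-infective-recovered (SIR) epidemic on a finite
contact network whose degrees, weights, clustering and geometry are
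arbitrary.

Suppose that the infectious period is constant and that $k$ initial
infectives are chosen at random. Our main result is that the fraction of the
population ever infected has variance at most $2/(k+1)$, with exponential
tails. So the final size obeys a law of large numbers on every network as
soon as $k\to\infty$, even at a critical point. It follows that, in bond
percolation on any sequence of graphs, the total size of the giant components
is asymptotically deterministic.

For random infectious periods, including the Markovian case, the variance is
at most the expected fraction that one vaccination, chosen in hindsight, could
save. We prove a converse, and show that such bottlenecks occur in graphs of
bounded degree for every non-constant infectious period. Hence the threshold
dichotomy conjectured by Aldous for general networks needs a hypothesis on the
network.

We also bound the fluctuations of the whole epidemic curve. Without recovery,
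the curve obeys a law of large numbers on all vertex-transitive graphs of
bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In an SIR epidemic, an infective individual makes contacts during an
infectious period and is then permanently immune. A susceptible who is
contacted becomes infective. The rates of contact between pairs of individuals
form a weighted graph, the contact network.

A law of large numbers says that the outcome in a large population is nearly
deterministic. This is what allows an epidemic to be summarised by a
differential equation, or by one simulation. Such laws have been proved for one
family of networks at a time, although real contact networks belong to none of
these families.

For random graphs with given degrees, Volz \cite{Volz} found the limiting
equations heuristically. They were justified by Decreusefond et al.\
\cite{DDMT} and, assuming a bounded second moment of the degrees, by Janson,
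Luczak and Windridge \cite{JLW}; see also Barbour and Reinert \cite{BR}. These
proofs reveal the graph as the infection spreads, and so rely on its
randomness.

More recent work replaces the random graph by a sequence with a local limit.
If a positive fraction of the population is initially infective, the limit
determines the course of the epidemic \cite{ABHS,CR,MHZ}. Alimohammadi, Borgs
and Saberi \cite{ABS22} treat a single initial infective when the graphs are
also expanders and the transmissions are independent.

In that last case the final size is a question about bond percolation. The
giant component is unique on expanders of bounded degree \cite{AlonBS}, where
the threshold for it to reach a given size is sharp \cite{BBLR}. Easo and
Hutchcroft \cite{EH} proved uniqueness for supercritical percolation on
vertex-transitive graphs, as part of a programme that also addresses
concentration.

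Much less is known for arbitrary networks. Aldous \cite{Aldous16} showed, under
a mild non-degeneracy condition, that the parameter at which a giant component
starts to form is asymptotically deterministic. In \cite{Aldous17} he restated
this as a dichotomy for epidemics with a slowly growing number of random
initial infectives. Below a deterministic threshold the final size is
negligible, and above it the final size is of the order of the population, in
both cases with high probability. He conjectured that this persists for SIR
epidemics with random infectious periods, under weak assumptions on the
distributions involved. His theorem does not say that the size of the epidemic
is concentrated. Sadeh, Cohen and Kaplan \cite{SCK} bound the variance on any
network, but their bound grows with the number of generations and with the
expected reach of a single individual. Gladkov \cite{Gladkov} proved that three
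vertices in a percolation model cannot be all connected with probability near
$1/2$ and all separated otherwise.

\textbf{Our contribution.}
We prove a law of large numbers for the final size with no assumption on the
network. For a constant infectious period and $k$ random initial infectives,
the variance of the infected fraction is at most $2/(k+1)$
(Theorem~\ref{t:const}). The order $1/k$ is optimal. For general infectious
periods we identify the obstruction: a single individual through whom a
positive fraction of the cases must pass (Theorems~\ref{t:final}
and~\ref{t:vacc}). This obstruction can occur with bounded degrees, and then
the dichotomy of \cite{Aldous17} fails (Theorem~\ref{t:counter}).
Theorems~\ref{t:curve} and~\ref{t:trans} concern the whole epidemic curve.

Unlike \cite{JLW}, these results do not give a formula for the limit, which is
simply the mean. The main proofs combine Menger's theorem with the van den
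Berg--Kesten--Reimer inequality and an exchangeability argument. Splitting
connections into disjoint paths is classical in percolation \cite{AN}, and the
random initial infectives play the role of the ghost field in \cite{AB}.

\smallskip

Section~\ref{s:results} gives the model and the results. The bounds for general
epidemics are proved in Section~\ref{s:chains}, and the results for a constant
infectious period in Section~\ref{s:const}. Section~\ref{s:vacc} proves the
converse bound and Section~\ref{s:counter} constructs the counterexample.
Section~\ref{s:trans} treats vertex-transitive graphs. Appendix~\ref{a:mart}
contains a martingale lemma, and Appendix~\ref{a:notation} lists the notation.

\section{Model, notation, assumptions and results}\label{s:results}

The population is a set of $n$ individuals. Each individual $x$ has a random
\emph{profile} $\omega_x$. It specifies whether $x$ is immune, an infectious
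period $D_x\in(0,\infty]$, and for each $y\ne x$ the time
$L_{xy}\in(0,\infty]$ from the infection of $x$ to its first contact with $y$.
The directed edge $(x,y)$ is \emph{open} if $L_{xy}<D_x$. The initial
infectives, or \emph{index cases}, are $s_1,\dots,s_k$, where $k\ge1$ and
repetitions are allowed.

A \emph{chain} to $v$ is a path of open edges from an index case to $v$ whose
vertices are distinct and not immune. It may consist of a single vertex. Its
\emph{duration} is the sum of the times $L_{xy}$ along it. The infection time
$\tau_v$ is the least duration of a chain to $v$, or $\infty$ if there is no
chain. For $t\ge0$ let
\[
N_t:=\#\{v:\tau_v\le t\},\quad R_t:=\#\{v:\tau_v+D_v\le t\},\quad
I_t:=N_t-R_t,\quad S_t:=n-N_t .
\]
Immune individuals are counted in $S_t$. The \emph{attack rate} is
$Z:=\#\{v:\tau_v<\infty\}/n$. We write w.h.p.\ for `with probability tending
to 1', and $\op(1)$ for a quantity that tends to 0 in probability.

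The following condition is assumed throughout.
\begin{enumerate}
\item[(A1)] The profiles $\omega_x$ and the index cases $s_i$ are all
independent.
\end{enumerate}
Some results use one or both of the next two conditions.
\begin{enumerate}
\item[(A2)] Nobody is immune. There are rates $\beta_{xy}=\beta_{yx}\ge0$, and
$L_{xy}$ is exponential with rate $\beta_{xy}$. Each $D_x$ is distributed as a
given random variable $D$. All these variables are independent.
\item[(A3)] Each index case is uniformly distributed on the population.
\end{enumerate}
By the epidemic \emph{on a graph} we mean (A2) with $\beta_{xy}=\beta$ for
neighbours and $\beta_{xy}=0$ otherwise. If $D$ is exponential, this is the
Markovian model of \cite{JLW}.

\begin{remark}
Condition (A1) allows deterministic index cases, directed networks, latent
periods, and any dependence within a profile. Results under (A2) apply to a
random network after conditioning on the network.
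\end{remark}

\subsection{Results}

The first theorem is unconditional in the network.

\begin{theorem}\label{t:const}
Assume \textup{(A1)--(A3)}, and let $D$ be constant. For all $n$, $k$ and
$(\beta_{xy})$,
\begin{equation}\label{e:var}
\Var Z\le\frac2{k+1},
\end{equation}
and, for all $x>0$,
\begin{equation}\label{e:tail}
\P\bigl(|Z-\E Z|>x\bigr)\le6e^{-x\sqrt k/7}.
\end{equation}
In particular, $Z-\E Z=\op(1)$ along any sequence of networks with
$k\to\infty$.
\end{theorem}

\begin{remark}
Take $k$ disjoint cliques of equal size, with very large rates. Then $Z$ is
essentially the fraction of occupied boxes when $k$ balls are thrown into $k$
boxes, and its variance is asymptotic to $(e^{-1}-2e^{-2})/k$. So the order in
\eqref{e:var} cannot be improved.
\end{remark}

In \emph{bond percolation} on $n$ vertices, each unordered pair $xy$ is open
independently with some probability $p_{xy}\in[0,1]$. The components of the
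open graph are called clusters.

\begin{corollary}\label{c:perc}
Consider any sequence of bond percolation models. Let
$X_{n,1}\ge X_{n,2}\ge\cdots$ be the cluster sizes divided by $n$, padded with
zeros.
\begin{enumerate}
\item[\textup{(a)}] If $(X_{n,i})_{i\ge1}$ converges in distribution along a
subsequence, in the product topology, to $(X_i)_{i\ge1}$, then $\sum_iX_i$ is
almost surely constant.
\item[\textup{(b)}] If $X_{n,2}=\op(1)$, then $X_{n,1}-\E X_{n,1}=\op(1)$.
\end{enumerate}
\end{corollary}

So individual giant components may have random sizes, but their total size is
never random in the limit. Uniqueness of the giant always implies its
concentration. For example, by \cite{AlonBS}, part (b) applies to every
sequence of expanders of bounded degree, at every value of $p$ and without a
local limit.

Part (b) also covers a single uniform index case when $D$ is constant. If the
giant is unique and $z_n:=\E X_{n,1}$, then $Z=z_n+\op(1)$ with probability
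$z_n+o(1)$, and $Z=\op(1)$ otherwise.

We turn to general profiles. Call $x$ a \emph{bottleneck} for an infected
individual $v$ if $x$ lies on every chain to $v$. Let
\begin{equation}\label{e:M}
M:=\frac1n\max_x\#\{v:\text{$x$ is a bottleneck for $v$}\}.
\end{equation}
Thus $nM$ is the largest number of cases that could have been prevented by
making one individual immune.

\begin{theorem}\label{t:final}
Under \textup{(A1)}, $\Var Z\le\E M$.
\end{theorem}

Large bottlenecks are easy to produce with individuals of very high degree,
such as the centre of a star. The next theorem shows that they need no such
individuals.

\begin{theorem}\label{t:counter}
Let $D\in(0,\infty)$ be any non-constant random variable, and let $\beta_0>0$.
There are an interval $[\beta_1,\beta_2]$ with $\beta_1<\beta_0<\beta_2$, a
constant $c_0>0$ and a sequence of graphs of bounded degree with the following
property. Assume \textup{(A1)--(A3)}, with $k\to\infty$ sufficiently slowly.
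Then, for all $\beta\in[\beta_1,\beta_2]$ and $\eps>0$,
\[
\liminf\P(Z\ge1/10)\ge c_0\qquad\text{and}\qquad\liminf\P(Z\le\eps)\ge c_0 .
\]
\end{theorem}

Since the degrees are bounded, $Z=\op(1)$ on these graphs when $\beta$ is
small. But no threshold separates almost certain minor outbreaks from almost
certain major ones. So the dichotomy of \cite{Aldous17} fails for the Markovian
epidemic, and for every other non-constant $D$. Together with
Theorem~\ref{t:const}, this shows that the law of large numbers for $Z$ holds
on all graphs of bounded degree if and only if $D$ is constant.

Our last two theorems in this subsection concern the time evolution. The
\emph{infector} of an infected individual $v$, other than an index case, is an
individual $x$ with $(x,v)$ open and $\tau_v=\tau_x+L_{xv}$. Ties are broken by
a fixed rule. Following infectors leads back to an index case, and the
individuals that lead to the same one form a \emph{clan}. Let
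\begin{equation}\label{e:a}
a:=\E\sum_{\text{clans }C}\bigl(|C|/n\bigr)^2 .
\end{equation}
This is the probability that two independent uniform individuals belong to the
same clan.

\begin{theorem}\label{t:curve}
Under \textup{(A1)}, $\Var(S_t/n)\le a$ and $\Var(R_t/n)\le a$ for all $t$.
Moreover,
\[
\E\sup_{t\ge0}|S_t-\E S_t|\le3a^{1/3}n .
\]
The same holds for $R_t$, and for $I_t$ with $6$ in place of $3$.
\end{theorem}

\begin{remark}
Give each index individual one of two neutral strains by a fair coin toss. The
difference between the final frequencies of the strains has variance exactly
$a$. So $a\to0$ is necessary and sufficient for a law of large numbers for the
two-strain epidemic.
\end{remark}

Some condition is needed for the curve, even when $D$ is constant.

\begin{example}
Let $D=\infty$. Join a vertex $z$ to $r$ cliques of size $K$, each by its own
path of $\ell$ edges of rate $\ell$. Join $z$ also to a clique of size $rK$, by
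one edge whose contact time towards $z$ is $L$. All remaining edges have rate
1. Let $k\to\infty$ with $k=o(r)$, $\log k=o(\ell)$ and $k\ell=o(K)$. A clique
is infected in time $\op(1)$, and a path is crossed in time $1+\op(1)$. So $z$
is infected at time $\min(L,1)+\op(1)$, and most small cliques one time unit
later. Hence $N_{3/2}/n$ is close to $1$ or to $1/2$, according as $L<1/2$ or
$L>1/2$.
\end{example}

For homogeneous networks without recovery, this cannot happen. In a
vertex-transitive graph of degree $d$, the automorphisms fixing a vertex
permute its neighbours. Let $d_0$ be the size of the smallest orbit of this
action, and put $\kappa:=d/d_0$. Then $\kappa\le d$, and $\kappa=1$ for
hypercubes, complete graphs and tori with equal sides.

\begin{theorem}\label{t:trans}
For all $\eps>0$ and $\kappa_0<\infty$ there is $k_0$ such that the following
holds. Consider the epidemic with $D=\infty$ on any connected vertex-transitive
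graph with $\kappa\le\kappa_0$. Assume \textup{(A1)--(A3)} with $k\ge k_0$.
Then
\[
\E\sup_{t\ge0}|S_t-\E S_t|\le\eps n .
\]
\end{theorem}

No expansion, girth or growth condition is needed, and there is no random time
shift. We do not know whether the theorem holds with recovery.

\subsection{Vaccination}

Theorem~\ref{t:final} has a converse when the epidemic is considered together
with its response to uniform vaccination. Make each individual immune with
probability $q\in[0,1]$, independently of everything else. Condition (A1) still
holds. Let $Z(q)$ and $M(q)$ be the resulting values of $Z$ and $M$.

\begin{theorem}\label{t:vacc}
Assume \textup{(A1)}, and let $\bar v:=\int_0^1\Var Z(q)\,dq$. Then
\[
\bar v\le\int_0^1\E M(q)\,dq\le3\bar v^{1/8}.
\]
\end{theorem}

Thus, for any sequence of networks, the attack rate is asymptotically
deterministic at most levels of coverage if and only if, at most levels, no
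single further dose can save a positive fraction of the population. Here `most'
means outside a set of measure $o(1)$.

\section{Disjoint chains of infection}\label{s:chains}

Consider finitely many independent random elements of standard Borel spaces. A
set of coordinates is a \emph{witness} for an event $A$ at a given outcome if
every outcome that agrees with it on those coordinates lies in $A$. Let
$A\mathbin\square B$ be the event that $A$ and $B$ have disjoint witnesses. The
van den Berg--Kesten--Reimer inequality states that
\[
\P(A\mathbin\square B)\le\P(A)\P(B).
\]
See \cite{BK,Reimer} for finite spaces and \cite{AGH} for general ones. We use
it in the following form:
\begin{equation}\label{e:BK}
A\cap B\subseteq(A\mathbin\square B)\cup E
\quad\Longrightarrow\quad
\Cov(\mathbf 1_A,\mathbf 1_B)\le\P(E).
\end{equation}

In this section the coordinates are the $\omega_x$ and the $s_i$. A chain to
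$v$ that starts at $s_i$ gives a witness for $\{\tau_v<\infty\}$, namely $s_i$
and the profiles of the vertices on the chain. If the chain has duration
$\tau_v$, the same coordinates are a witness for each of the events
$\{\tau_v\le t\}$ and $\{\tau_v+D_v\le t\}$ that occurs. Two chains with no
common vertex give disjoint witnesses.

\subsection{The final size: proof of Theorem \ref{t:final}}

Let $E_{uv}$ be the event that $u$ and $v$ are infected and have a common
bottleneck. Suppose that both are infected and $E_{uv}$ fails. Then $u\ne v$,
since $u$ is a bottleneck for itself. In the directed graph of open edges
between non-immune individuals, no single vertex separates the index cases from
$\{u,v\}$. By Menger's theorem there are chains to $u$ and to $v$ with no
common vertex. So \eqref{e:BK} gives
\begin{equation}\label{e:pairs}
\Var Z\le n^{-2}\sum_{u,v}\P(E_{uv}).
\end{equation}

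Fix an infected $u$ and a chain to $u$. Let $x$ be the first bottleneck for $u$
on this chain, and let $y$ be a later one. If some chain to $y$ avoided $x$, we
could continue it along the fixed chain and reach $u$ without using $x$. So $x$
is a bottleneck for $y$, and therefore for every $v$ that has $y$ as a
bottleneck. Hence $E_{uv}$ holds only if $x$ is a bottleneck for $v$, which is
true for at most $nM$ individuals $v$. The theorem now follows from
\eqref{e:pairs}.\qed

\subsection{The epidemic curve: proof of Theorem \ref{t:curve}}

\begin{lemma}\label{l:sup}
Let $(F(t))_{t\ge0}$ be a nondecreasing right-continuous process with values in
$[0,1]$. If $\Var F(t)\le\sigma^2$ for all $t$, where $0<\sigma\le1$, then
$\E\sup_t|F(t)-\E F(t)|\le3\sigma^{2/3}$.
\end{lemma}

\begin{proof}
Let $f:=\E F$ and $j:=\lceil\sigma^{-2/3}\rceil\le2\sigma^{-2/3}$. For
$1\le i<j$, let $t_i:=\inf\{t:f(t)\ge i/j\}\in[0,\infty]$. Put $F(0-):=0$ and
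$F(\infty):=F(\infty-)$. Let $W$ be the largest value of $|F-f|$ at the points
$t_i$ and $t_i-$. There are fewer than $2j$ such values, each with second
moment at most $\sigma^2$. So $\E W\le\sigma\sqrt{2j}\le2\sigma^{2/3}$.

If $t_i\le t<t_{i+1}$, then $f(t_i)$ and $f(t_{i+1}-)$ both lie in
$[i/j,(i+1)/j]$. By monotonicity, $|F(t)-f(t)|\le W+1/j$. The same holds for
$t<t_1$ and $t\ge t_{j-1}$, because $0\le F\le1$.
\end{proof}

Suppose that $u$ and $v$ are infected by time $t$ and lie in different clans.
Following their infectors gives chains of durations $\tau_u$ and $\tau_v$ with
no common vertex. By \eqref{e:BK}, the covariance of the indicators of
$\{\tau_u\le t\}$ and $\{\tau_v\le t\}$ is at most the probability that $u$ and
$v$ lie in the same clan. Summing over $u$ and $v$ gives $\Var(N_t/n)\le a$.
The same argument applies to $R_t$. Now apply Lemma~\ref{l:sup} to $N_t/n$ and
$R_t/n$, and use $S_t=n-N_t$ and $I_t=N_t-R_t$.\qed

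\section{Proofs for a constant infectious period: Theorem \ref{t:const} and
Corollary \ref{c:perc}}\label{s:const}

We first recall the reduction to percolation. Given the index cases, the final
infected set can be found by repeatedly examining an unexamined edge from an
individual known to be infected to one who is not. Each unordered pair $xy$ is
examined at most once. Since $D$ is constant, it is found open with probability
$p_{xy}:=\P(L_{xy}<D)=p_{yx}$, independently of the past. So the infected set
has the same law as the union of the clusters of $s_1,\dots,s_k$ in bond
percolation.

In the rest of this section $Z$ is the fraction of vertices in this union, and
the $p_{xy}\in[0,1]$ are arbitrary. The independent coordinates are the states
of the pairs and the uniform vertices $s_1,\dots,s_k$.

\subsection{The variance: proof of \eqref{e:var}}

Add a source vertex $g$ to the open graph, with one edge from $g$ to $s_i$ for
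each $i$. Let $A_u$ be the event that $u$ is connected to $g$. Say that $u$ and
$v$ are \emph{cut off together} if both are connected to $g$, and the deletion
of some single edge disconnects both from $g$.

Suppose that $A_u$ and $A_v$ occur, and that $u$ and $v$ are not cut off
together. Add a sink, with one edge to $u$ and one to $v$; these are parallel
if $u=v$. No single edge separates the source from the sink. By the edge form
of Menger's theorem there are two edge-disjoint paths between them, and these
give disjoint witnesses for $A_u$ and $A_v$. Let $u$ and $v$ now be independent
uniform vertices. By \eqref{e:BK},
\begin{equation}\label{e:cut}
\Var Z\le\P(\text{$u$ and $v$ are cut off together}).
\end{equation}

The points $u,v,s_1,\dots,s_k$ are independent and identically distributed.
Rename them $x_1,\dots,x_{k+2}$, and count them with multiplicity. Call a pair
$\{i,j\}$ \emph{special} if $x_i$ and $x_j$ are cut off together when the other
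$k$ points serve as index cases. We claim that there are always at most $k+2$
special pairs.

If the deletion of an open edge splits a cluster in two, call the two parts the
\emph{sides} of that edge. Any two sides in the same cluster are nested, or are
disjoint, or together cover the cluster.

Let $\{i,j\}$ be special. If the deleted edge is at $g$, then $x_i$ and $x_j$
lie in a cluster that contains exactly one other point. Otherwise, the deleted
edge has a side that contains $x_i$, $x_j$ and no other point, and the opposite
side contains at least one point. In both cases $x_i$ and $x_j$ lie in one
cluster, which contains at least three points.

A cluster with exactly three points has at most three special pairs. In a
cluster with at least four points, every special pair is the set of points in
some side. Suppose that two such pairs share exactly one index. Their sides
intersect and are not nested, so they cover the cluster. The cluster then has
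only three points, a contradiction. So the special pairs in this cluster are
disjoint. Thus no cluster has more special pairs than points, which proves the
claim.

By exchangeability, each pair is special with probability at most
\[
(k+2)\Big/\binom{k+2}2=\frac2{k+1}.
\]
Together with \eqref{e:cut}, this proves \eqref{e:var}.\qed

\subsection{The tails: proof of \eqref{e:tail}}

Let $X_1,X_2,\dots$ be the cluster sizes divided by $n$. The conditional
expectation of $Z$ given the open graph is
\begin{equation}\label{e:Phi}
\Phi_k:=\sum_iX_i\bigl(1-(1-X_i)^k\bigr)=1-\sum_iX_i(1-X_i)^k .
\end{equation}
Put $\sigma^2:=2/(k+1)$. By \eqref{e:var},
\begin{equation}\label{e:varPhi}
\Var\Phi_k\le\Var Z\le\sigma^2 .
\end{equation}

Conditioning on the states of some pairs gives another bond percolation model,
with $p_{xy}\in\{0,1\}$ for those pairs. So \eqref{e:varPhi} also bounds every
such conditional variance of $\Phi_k$. Moreover, $0\le x(1-x)^k\le1/(ek)$ on
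$[0,1]$, so changing the state of one pair changes $\Phi_k$ by at most
$2/(ek)\le\sigma$. Reveal the pairs one at a time, and apply Lemma~\ref{l:JN}
to the conditional expectations of $\Phi_k$. This gives
\[
\P\bigl(|\Phi_k-\E Z|>x/2\bigr)\le4\cdot4^{-x/(6\sigma)}\le4e^{-x\sqrt k/7}.
\]

Given the open graph, $1-Z$ is the total mass of the atoms missed by $k$
independent samples from the distribution $(X_i)$. McAllester and Ortiz
\cite{MO} proved that this missing mass differs from its mean by more than $y$
with probability at most $2e^{-ky^2}$. Hence
$\P(|Z-\Phi_k|>x/2)\le2e^{-kx^2/4}$. If $x\sqrt k\ge4/7$, this is at most
$2e^{-x\sqrt k/7}$, and \eqref{e:tail} follows. For smaller $x$ the right-hand
side of \eqref{e:tail} exceeds 1.\qed

\subsection{Giant components: proof of Corollary \ref{c:perc}}

Regard the first expression in \eqref{e:Phi} as a function on the compact space
of nonincreasing nonnegative sequences with sum at most 1. Its $i$th term is at
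most $kX_i^2\le k/i^2$, so the function is continuous. Hence \eqref{e:varPhi}
passes to the limit $(X_i)$, for every $k$. As $k\to\infty$, the function
increases to $\sum_iX_i\le1$. By bounded convergence, $\Var\sum_iX_i=0$. This
proves (a).

Under the hypothesis of (b), every subsequential limit has $X_2=0$, so $X_1$ is
constant by (a). By compactness, $\Var X_{n,1}\to0$.\qed

\section{The converse bound: proof of Theorem \ref{t:vacc}}\label{s:vacc}

The first inequality is Theorem~\ref{t:final}. For the second, give the
individuals independent uniform labels $U_x\in[0,1]$, and vaccinate $x$ at
level $q$ if $U_x<q$. Then $Z(q)$ is nonincreasing in $q$. Put $Z(q):=0$ for
$q>1$, and let $\mu(q):=\E Z(q)$.

Fix $\eta\in(0,1]$ and $q<1$. Condition on the original profiles, the index
cases and the set of individuals vaccinated at level $q$. If $M(q)>0$, let $x$
attain the maximum in \eqref{e:M}. The label $U_x$ is conditionally uniform on
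$[q,1]$, so $x$ is vaccinated at level $q+\eta$ with probability at least
$\eta$. In that case $Z(q)-Z(q+\eta)\ge M(q)$. Hence
\begin{equation}\label{e:jump}
\begin{split}
\eta\E M(q)^2&\le\E\bigl(Z(q)-Z(q+\eta)\bigr)^2\\
&\le\bigl(\mu(q)-\mu(q+\eta)\bigr)^2+2\Var Z(q)+2\Var Z(q+\eta).
\end{split}
\end{equation}

We have $\int_0^1(\mu(q)-\mu(q+\eta))\,dq\le\eta$. So, for $\delta>0$, the set
where $\mu(q)-\mu(q+\eta)>\delta$ has measure at most $\eta/\delta$. Use $M\le1$
on this set and \eqref{e:jump} elsewhere, to get
\[
\int_0^1\E M(q)^2\,dq\le\frac\eta\delta+\frac{\delta^2+4\bar v}\eta .
\]
Take $\delta=w^{1/2}$ and $\eta=w^{3/4}$, where $\bar v<w\le1$. The right-hand
side is then at most $6w^{1/4}$. Letting $w$ decrease to $\bar v$ and using the
Cauchy--Schwarz inequality completes the proof.\qed

\section{Random infectious periods: proof of Theorem \ref{t:counter}}
\label{s:counter}

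The proof of Theorem~\ref{t:const} uses the fact that an open path can be
followed in both directions. We show that a random infectious period allows one
to build one-way connections in an undirected graph.

\subsection{One-way valves}

Let $H$ be the graph with vertices $u,b,b',w,v$ and edges
\[
uv,\quad ub,\quad ub',\quad bw,\quad b'w,\quad wv .
\]
Let $A(\beta)$ be the probability of an open path from $u$ to $v$ in $H$, and
$B(\beta)$ that of an open path from $v$ to $u$. Put
$m_j:=\E(1-e^{-\beta D})^j$, the probability that $j$ given edges out of one
vertex are all open, and let $p:=m_1\in(0,1)$.

\begin{lemma}\label{l:gadget}
If $D\in(0,\infty)$ is not constant, then $A(\beta)>B(\beta)$ for all
$\beta>0$.
\end{lemma}

\begin{proof}
There are three paths between $u$ and $v$. Inclusion--exclusion gives
\begin{align*}
A&=p+2p^3-2m_2p^2-m_2p^3+m_3p^3,\\
B&=p+2p^3-2m_2p^2-m_2p^3+m_2^2p^2 .
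\end{align*}
Only the last terms differ: the three paths from $u$ separate at $u$, whereas
those from $v$ separate at $v$ and again at $w$. Thus $A-B=p^2(m_1m_3-m_2^2)$.
This is positive by the Cauchy--Schwarz inequality, since $1-e^{-\beta D}$ is
positive and not constant.
\end{proof}

Both $A$ and $B$ are continuous and increasing. Choose
$\beta_1<\beta_0<\beta_2$, with $\beta_1>0$, and $c\in(0,1)$ such that
\begin{equation}\label{e:c}
B(\beta_2)<c<A(\beta_1).
\end{equation}
A \emph{valve} of length $\ell$ consists of $\ell$ copies of $H$ in series,
where the vertex $v$ of each copy is identified with the vertex $u$ of the
next. Its \emph{entrance} is the first $u$ and its \emph{exit} is the last $v$.
Crossings of different copies in a given direction depend on the profiles of
disjoint sets of vertices. So a valve is crossed forwards with probability
$A^\ell$ and backwards with probability $B^\ell$.

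\subsection{Communities}

Choose $\eta>0$ with $\P(D>\eta)\ge1/2$, and let $p_0:=1-e^{-\beta_1\eta}$. A
\emph{core} of a graph with $K$ vertices is a set of at least $K/4$ vertices,
all with $D_x>\eta$, that is strongly connected by open edges.

\begin{lemma}\label{l:core}
There are $d\ge4$ and, for all large even $K$, a $d$-regular graph on $K$
vertices that has a core w.h.p.\ as $K\to\infty$, at rate $\beta_1$.
\end{lemma}

\begin{proof}
For large $d$ and large even $K$, take a $d$-regular graph whose nontrivial
eigenvalues have absolute value at most $3\sqrt d$; these exist by
\cite{Friedman}. By the expander mixing lemma, any two disjoint sets of at
least $K/20$ vertices are joined by at least $dK/800$ edges. Call $(x,y)$ fast
if $L_{xy}<\eta$. The probability that there are two such sets with no fast
edge from the first to the second is at most $3^Ke^{-p_0dK/800}$. This tends to
0 if $d$ is large enough.

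W.h.p.\ at least $0.45K$ vertices have $D_x>\eta$, and the fast edges between
them are open. List the strongly connected components of this directed graph so
that no edge leads from a later component to an earlier one. Consider the first
component at which the cumulative size reaches $K/20$. Fewer than $K/20$
vertices come before it. Fewer than $K/20$ come after it, since otherwise a
fast edge would lead backwards in the list. So it has at least $0.35K$
vertices, and is a core.
\end{proof}

\subsection{The construction}

For each $\ell$, take $2\ell+2$ copies $P_0,\dots,P_\ell,Q_0,\dots,Q_\ell$ of
the graph in Lemma~\ref{l:core}, and call them communities. To join a community
$P$ to a community $Q$ by a valve, add an edge from a vertex of $P$ to the
entrance and an edge from the exit to a vertex of $Q$. For each
$i=1,\dots,\ell$, join $P_i$ to $P_0$, and $Q_0$ to $Q_i$, by
$N:=\lceil c^{-\ell}\rceil$ new valves of length $\ell$. Finally, add a single
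edge $e$ between $P_0$ and $Q_0$.

The community vertices at which these edges are attached are the \emph{ports}.
For now, choose them independently and uniformly in their communities. Take
$K=K(\ell)$ so large that the valves have at most $K$ vertices in total, and
that, w.h.p.\ as $\ell\to\infty$, all ports are distinct and all communities
have cores. With distinct ports, the maximum degree is $d+1$. Also
$(2\ell+2)K\le n\le(2\ell+3)K$.

Let $k\to\infty$ with $k=o(\ell)$. The attack rate is stochastically increasing
in $\beta$. It therefore suffices to prove the first bound of the theorem at
$\beta_1$ and the second at $\beta_2$.

\emph{Large outbreaks.} Let $\beta=\beta_1$. Condition on the infectious
periods and contact times inside the communities, and fix a core in each. A
given valve provides an open path from core to core if its two ports lie in the
cores, the contact time from the first port to the entrance is less than
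$\eta$, the valve is crossed forwards, and the edge from the exit is open. This
has conditional probability at least $p_0pA(\beta_1)^\ell/16$, independently
for different valves. By \eqref{e:c}, $NA(\beta_1)^\ell$ grows exponentially.
So w.h.p.\ each of the $2\ell$ families of valves provides such a path.
Similarly, with probability at least $p_0/16$, the edge $e$ is open from the
core of $P_0$ to the core of $Q_0$.

By averaging, there is a deterministic choice of distinct ports for which all
this happens with probability at least $p_0/16-o(1)$. Fix that choice. For
$\ell\ge6$, the cores of $P_1,\dots,P_\ell$ contain at least $n/10$ vertices,
so w.h.p.\ they contain an index case. The cores of $Q_1,\dots,Q_\ell$ are then
infected, and $Z\ge1/10$.

\emph{Small outbreaks.} Let $\beta=\beta_2$. The probability that some valve is
crossed backwards is at most $2\ell NB(\beta_2)^\ell$, which tends to 0 by
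\eqref{e:c}. Since $k=o(\ell)$, w.h.p.\ no index case lies in $P_0$, $Q_0$ or a
valve. With probability $1-p>0$, the edge $e$ is not open from $P_0$ to $Q_0$.
When all three events occur, the infection is confined to $P_0$, the valves and
the communities that contain an index case. Then $Z\le(k+2)K/n\to0$.\qed

\section{Vertex-transitive graphs: proof of Theorem \ref{t:trans}}
\label{s:trans}

Let $\xi^A_t$ be the set infected by time $t$ when the set of index cases is
$A$. This is a Markov process, and $\xi^A_t=\bigcup_{x\in A}\xi^{\{x\}}_t$. Put
$g_t(A):=\E|\xi^A_t|$. By the union formula, $g_t$ is increasing and
submodular: the gain $g_t(A\cup\{y\})-g_t(A)$ decreases as $A$ grows. By
transitivity, $V(t):=g_t(\{x\})$ does not depend on $x$. It increases
continuously from 1 to $n$.

The next proof uses a martingale in the manner of \cite{Aldous16b}. The
additional point is that the jumps are bounded by the derivative $V'$.

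\begin{lemma}\label{l:varA}
For every set $A$ and $t\ge0$, $\Var|\xi^A_t|\le\kappa V(t)g_t(A)$.
\end{lemma}

\begin{proof}
Write $\Delta_r(B,y):=g_r(B\cup\{y\})-g_r(B)\ge0$. The backward and forward
equations give
\begin{equation}\label{e:kolm}
\beta\sum_{x\in B}\sum_{y\sim x}\Delta_r(B,y)=\frac{\partial}{\partial r}g_r(B)
\le\beta d\,g_r(B).
\end{equation}
For $B=\{x\}$, the left-hand side equals $V'(r)$, and each value in the sum
occurs at least $d_0$ times. By submodularity it follows that, whenever
$x\in B$ and $y\sim x$,
\begin{equation}\label{e:shell}
\Delta_r(B,y)\le\Delta_r(\{x\},y)\le V'(r)/(\beta d_0).
\end{equation}

The process $g_{t-s}(\xi^A_s)$, $0\le s\le t$, is a martingale from $g_t(A)$ to
$|\xi^A_t|$. Its variance is the expected sum of its squared jumps. By
\eqref{e:kolm} and \eqref{e:shell},
\begin{align*}
\Var|\xi^A_t|
&=\int_0^t\E\Bigl[\beta\sum_{x\in\xi^A_s}\sum_{y\sim x}
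\Delta_{t-s}(\xi^A_s,y)^2\Bigr]ds\\
&\le\kappa\int_0^tV'(t-s)\E g_{t-s}(\xi^A_s)\,ds
=\kappa\bigl(V(t)-1\bigr)g_t(A).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:lower}
For every $\eps>0$ there is $\eta>0$, depending only on $\eps$ and $\kappa_0$,
such that $\P\bigl(|\xi^{\{x\}}_t|<\eta V(t)\bigr)\le\eps$ for all $t$.
\end{lemma}

\begin{proof}
Write $\xi:=\xi^{\{x\}}$. Let $K\ge4$ and $j$ be large, and put $\eta:=K^{-j}$.
If $V(t)\le K^j$ there is nothing to prove. Otherwise choose
$t=r_0>r_1>\dots>r_j$ with $V(r_i)=K^{-i}V(t)$.

Let $\mathcal F_i$ be the history up to time $t-r_i$, and let
\[
Y_i:=\E\bigl(|\xi_t|\bigm|\mathcal F_i\bigr)=g_{r_i}(\xi_{t-r_i})\ge V(r_i).
\]
By Lemma~\ref{l:varA} and the Markov property,
\begin{equation}\label{e:condvar}
\Var(Y_{i+1}\mid\mathcal F_i)\le\Var\bigl(|\xi_t|\bigm|\mathcal F_i\bigr)
\le\kappa_0V(r_i)Y_i\le\kappa_0Y_i^2 .
\end{equation}
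The Paley--Zygmund inequality gives
$\P(Y_{i+1}\ge Y_i/2\mid\mathcal F_i)\ge\gamma:=1/(4+4\kappa_0)$. So, except
with probability $(1-\gamma)^j$, there is a first $i\in\{1,\dots,j\}$ with
$Y_i\ge Y_{i-1}/2$. For this $i$ we have $Y_i\ge KV(r_i)/2$. By
\eqref{e:condvar} and Chebyshev's inequality,
\[
\P\bigl(|\xi_t|<Y_i/2\bigm|\mathcal F_i\bigr)\le4\kappa_0V(r_i)/Y_i
\le8\kappa_0/K .
\]
Also $Y_i/2\ge V(r_j)=\eta V(t)$. Choose $j$ and $K$ so that
$(1-\gamma)^j+8\kappa_0/K\le\eps$.
\end{proof}

Now let $A:=\{s_1,\dots,s_k\}$ be the random set of index cases, and let $A_i$
be the set obtained by omitting the $i$th draw. By submodularity, the
differences $g_t(A)-g_t(A_i)$ lie in $[0,V(t)]$ and have sum at most
$g_t(A)\le n$. So the Efron--Stein inequality gives
\[
\Var g_t(A)\le\sum_i\E\bigl(g_t(A)-g_t(A_i)\bigr)^2\le V(t)n .
\]
Adding the conditional variance from Lemma~\ref{l:varA}, we get
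\begin{equation}\label{e:early}
\Var(S_t/n)\le(\kappa_0+1)V(t)/n .
\end{equation}

This is at most $(\kappa_0+1)/\sqrt k$ when $V(t)\le n/\sqrt k$. Suppose
instead that $V(t)>n/\sqrt k$. The law of the contact times is unchanged when
all edges are reversed. So $u$ is susceptible at time $t$ with the same
probability as $\xi^{\{u\}}_t$ avoids $A$. For any $\eps'>0$,
Lemma~\ref{l:lower} gives $\eta>0$ with
\[
\Var(S_t/n)\le\E S_t/n=\E\bigl(1-|\xi^{\{u\}}_t|/n\bigr)^k
\le\eps'+e^{-\eta\sqrt k}.
\]
Thus $\sup_t\Var(S_t/n)\to0$ as $k\to\infty$, uniformly over all graphs with
$\kappa\le\kappa_0$. Lemma~\ref{l:sup}, applied to $N_t/n$, completes the
proof.\qed

\appendix

\section{Martingales with bounded conditional variance}\label{a:mart}

The following is a form of the John--Nirenberg inequality \cite{JN}. We include
the standard proof to obtain the constants used in Section~\ref{s:const}.

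\begin{lemma}\label{l:JN}
Let $(Y_i)_{i=0}^m$ be a martingale for a filtration $(\mathcal F_i)$, and let
$\sigma>0$. Suppose that $|Y_{i+1}-Y_i|\le\sigma$ and
$\Var(Y_m\mid\mathcal F_i)\le\sigma^2$ for all $i<m$. Then
$\P(|Y_m-Y_0|>x)\le4\cdot4^{-x/(3\sigma)}$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $T_0:=0$, and let $T_{j+1}$ be the first $i>T_j$ with
$|Y_i-Y_{T_j}|\ge2\sigma$, or $\infty$ if there is none. On $\{T_j<\infty\}$,
Doob's inequality gives $\P(T_{j+1}<\infty\mid\mathcal F_{T_j})\le1/4$. So
$\P(T_j<\infty)\le4^{-j}$. Between consecutive stopping times, and after the
last finite one, $Y$ changes by at most $3\sigma$. Hence $|Y_m-Y_0|>3\sigma j$
implies $T_j<\infty$. Take $j=\lfloor x/(3\sigma)\rfloor$.
\end{proof}

\section{Summary of notation}\label{a:notation}

The model is described by the following quantities.

\begin{center}
\begin{tabular}{p{3.5cm}p{10.5cm}}
$n$, $k$ & Population size and number of index cases.\\
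$s_1,\dots,s_k$ & Index cases.\\
$\omega_x$ & Profile of $x$: immunity, $D_x$ and the times $L_{xy}$.\\
$\beta_{xy}$, $p_{xy}$ & Contact rate and percolation probability of a pair.\\
$q$ & Vaccination coverage.
\end{tabular}
\end{center}

The outcome is described by the following quantities.

\begin{center}
\begin{tabular}{p{3.5cm}p{10.5cm}}
$\tau_v$ & Infection time of $v$.\\
$S_t$, $I_t$, $R_t$, $N_t$ & Numbers uninfected, infective, recovered and
infected so far.\\
$Z$ & Fraction ever infected.\\
$M$ & Largest fraction that one vaccination could have saved.\\
$a$ & Probability that two random individuals are in the same clan.\\
$\Phi_k$ & Conditional mean of $Z$ given the percolation clusters.\\
$V(t)$ & Mean number infected by time $t$ from one index case.
\end{tabular}
\end{center}

\end{document}
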